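# On the Lehmann Order beyond Monotone Likelihood Ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehmann's order ranks experiments by their value in monotone decision problems, but only when the experiments have monotone likelihood ratios. We remove this restriction. Call a finite decision problem monotone if its optimal action rises with the belief in the likelihood-ratio order. These are exactly the finite problems for which Lehmann's theorem holds. We prove that the limits of their value functions are the functions whose second derivatives in likelihood-ratio directions form a completely positive matrix. A counterpart of Blackwell's theorem follows. One experiment is better than another in every monotone problem if and only if, up to arbitrarily small perturbations, it can be turned into the other by garblings and by exchanges of Gaussian signals whose Gram matrices differ by a copositive matrix. With at most five states, the reverse signal replacements of Cheng and Kim can take the place of the Gaussian exchanges. With six or more states, they cannot.

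## 1 Introduction

Many choices under uncertainty have an order built into them. A bidder bids more for a better object, a lender extends more credit to a safer borrower, and a physician treats a more advanced disease more aggressively. For such problems, Lehmann (1988) showed that one experiment can be uniformly more valuable than another without being more informative in the sense of Blackwell (1953). Cheng and Kim (2026) describe his order in local terms. They show that it is generated by *reverse signal replacements*, which move probability between two signals in a tail of the states only, and they use this to characterize the information measures that respect it.

This theory covers experiments with the monotone likelihood ratio property (MLRP), whose signals can be lined up from bad news to good news. Ordinary sources of information violate the property. Two tests that satisfy it separately usually fail it when read together. So can a lottery over such tests (Wang, 2026), or the signal chosen by a rationally inattentive agent (Mensch, 2021). The decision problem is as monotone as before, but Lehmann's order no longer applies.

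In this paper, we characterize the comparison of arbitrary experiments on a finite ordered state space. We call a decision problem *monotone* if its optimal action increases with the belief in the likelihood-ratio order. The class contains the Karlin–Rubin, single-crossing and interval-dominance problems. It is also the natural limit of Lehmann's theory: a finite problem respects his order at every prior if and only if it is monotone (Proposition 1).

To see what the answer looks like, take three states and a signal that is normal in the plane, with identity covariance and mean $m_i$ in state $\theta_i$. Let the steps $m_2-m_1$ and $m_3-m_2$ have Gram matrix $tG$, where
$$G=\begin{bmatrix}1&\rho\\ \rho&1\end{bmatrix}.$$
The MLRP holds only if $\rho=1$. Consider a decision maker who is initially indifferent between two actions. Let $g_\ell$ be the expected gain from the second action on the event $\theta>\theta_\ell$. For small $t$, the signal is worth approximately $\sqrt{t\,g^\top Gg/2\pi}$ to her. If she wants to separate the middle state from the extremes, then $g_1g_2<0$ and she prefers a low $\rho$. If her problem is monotone, then $g_1g_2\ge0$ and she prefers a high $\rho$. Thus monotone decision makers prefer $G$ to $G'$ when $g^\top(G-G')g\ge0$ for all $g\ge0$, that is, when $G-G'$ is *copositive*.

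Our main results show that this calculation accounts for every comparison. Theorem 1 identifies the limits of value functions of monotone problems. They are the functions whose second derivatives in likelihood-ratio directions form a *completely positive* matrix, that is, a sum of matrices $gg^\top$ with $g\ge0$. These functions play the role that convex functions play for Blackwell. Theorem 2 is the corresponding garbling theorem. An experiment $P$ is better than $Q$ in every monotone problem if and only if, up to arbitrarily small perturbations, $P$ can be turned into $Q$ by garblings and copositive exchanges of Gaussian signals.

One might expect that garblings and reverse signal replacements already suffice. They do if there are at most five states. With six or more, there are comparisons on which all monotone decision makers agree but which no combination of these operations produces. There are also information costs that are both Blackwell and Lehmann monotone and yet charge strictly more for an experiment that every monotone decision maker finds weakly worse.

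We then give three applications. Gaussian signals are ranked at every sampling horizon exactly when their Gram matrices differ by a copositive matrix, even if only Karlin–Rubin problems are considered. Monotonicity of general information measures reduces to first-order conditions. Finally, Theorem 1 has an analogue for partially ordered states.

**Related Literature.** Lehmann's theorem concerns the problems of Karlin and Rubin (1956). It was extended to single-crossing and interval-dominance payoffs by Persico (2000), Jewitt (2007), and Quah and Strulovici (2009). Athey and Levin (2018) vary the class of payoffs while keeping the posteriors totally ordered. Kim (2023) allows multidimensional actions and shows that monotone quasi-garbling is the relevant criterion when optimal actions increase in an ordered signal and a further dominance condition holds. Di Tillio, Ottaviani, and Sørensen (2021) develop a multivariate accuracy criterion for interval-dominance problems. Chen (2026) characterizes the comparison for binary-action and quasi-concave problems, and extends Lehmann's order beyond the MLRP through posterior expectations. We know of no earlier characterization for all monotone problems and arbitrary experiments.

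Our starting point is Cheng and Kim (2026). We use their two monotonicity theorems, and our nonnegativity condition on second derivatives is the infinitesimal form of their criterion for posterior-separable measures. Their local-generation result concerns MLRP experiments, and Theorem 2 determines how far it extends. Yang and Yang (2026) show that no strict weakening of the Blackwell order has a belief-by-belief coupling representation, which explains why our operations must act on several signals at once.

Several tools are borrowed. Arlotto and Scarsini (2009) study stochastic orders defined by cones of Hessians, including the completely positive cone, and solve them for normal distributions. The duality between test functions and elementary transfers appears in Müller (2013) and Meyer and Strulovici (2015), and our treatment of auxiliary signals follows the idea of catalysis in resource theories (Fritz, 2017). The threshold of five states comes from Maxfield and Minc (1962) and from Horn's matrix (Hall and Newman, 1963). The main new step is the construction of monotone decision problems with prescribed second derivatives.

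## 2 Preliminaries

The states are $\theta_1<\dots<\theta_n$, with $n\ge2$, and $d=n-1$. Let $\Delta$ be the simplex of beliefs and $\Delta^\circ$ its relative interior. For $x\in\mathbb R^n$, the vectors $x_{\le\ell}$ and $x_{>\ell}$ keep the indicated coordinates and set the others to zero. We write $x\circ y$ for the coordinatewise product, $|x|=\sum_i x_i$ for $x\ge0$, and $\langle A,B\rangle=\sum_{\ell,k}A_{\ell k}B_{\ell k}$. For nonnegative vectors, $x\le_{\rm MLR}y$ means $x_iy_j\ge x_jy_i$ for all $i<j$. Monotonicity is weak unless stated otherwise.

### 2.1 Information Orders

An *experiment* $P$ assigns to each state a distribution on a standard Borel signal space. Let $p(s)\in\mathbb R^n_+$ be the vector of densities with respect to a dominating measure $\lambda$. A finite experiment is a row-stochastic matrix with columns $P^j$. It is *positive* if all entries are positive, and it has the MLRP if its columns increase in $\le_{\rm MLR}$. Convergence of experiments means weak convergence of the distributions of posteriors under the uniform prior.

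We write $P\succeq_BQ$ if $Q$ is a garbling of $P$. For finite MLRP experiments, the Lehmann order $P\succeq_LQ$ holds if the rows satisfy $Q_i=P_iM(i)$ for stochastic matrices with $\sum_{k\le\ell}M(i)_{jk}$ increasing in $i$ (Kim, 2023). Equivalently, $P$ Blackwell dominates $Q$ on each pair of adjacent states (Jewitt, 2007; Cheng and Kim, 2026, Lemma 2).

A *decision problem* is a finite set $A$ of actions with payoff vectors $u_a\in\mathbb R^n$. Its *value function* is $V(x)=\max_a u_a\cdot x$.

**Definition 1.** A decision problem is **monotone** if $A$ can be totally ordered so that some optimal selection $\sigma:\Delta^\circ\to A$ satisfies $\sigma(q)\le\sigma(q')$ whenever $q\le_{\rm MLR}q'$. We write $P\succeq_MQ$ if $P$ gives at least the expected payoff of $Q$ in every monotone problem and at every full-support prior.

Interval-dominance problems are monotone (Quah and Strulovici, 2009). They include single-crossing problems and *Karlin–Rubin problems*, in which the ideal action increases with the state and payoffs fall as the action moves away from it. Supermodular problems on a lattice of actions are also monotone, as one sees by extending the lattice order to a total order.

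### 2.2 Information Measures

A *generator* is a continuous function $\psi:\mathbb R^n_+\to\mathbb R$ that is positively homogeneous of degree one. It defines the measure
$$I_\psi(P)=\int\psi(p(s))\,\lambda(ds),$$
which equals $\sum_j\psi(P^j)$ for finite $P$. Up to a constant, every posterior-separable measure with a continuous integrand has this form. We call $\psi$ *Lehmann monotone at every prior* if, for each $\mu\in\Delta^\circ$, the measure generated by $x\mapsto\psi(\mu\circ x)$ respects $\succeq_L$.

Multiplying payoffs by positive state-dependent constants preserves monotonicity of a problem, so the prior can be absorbed into the payoffs. Hence $P\succeq_MQ$ if and only if $I_V(P)\ge I_V(Q)$ for all value functions $V$ of monotone problems.

For $\psi$ smooth on the open orthant, its **curvature** is the $d\times d$ matrix
$$K\psi(x)_{\ell k}=x_{>\ell}^\top\,\nabla^2\psi(x)\,x_{>k}.$$
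For nonsmooth $\psi$ we use the *smoothings* $\psi_\varphi(x)=\int\psi(x\circ e^y)\varphi(y)\,dy$, where $\varphi$ is a smooth, compactly supported probability density on $\mathbb R^n$. The curvature of $\psi$ *lies in* a closed convex cone if $K\psi_\varphi(x)$ does for all $\varphi$ and all positive $x$.

Let $\mathrm{CP}$ be the closed convex cone of sums of matrices $gg^\top$ with $g\in\mathbb R^d_+$. Its dual is the cone of copositive matrices. Every matrix in $\mathrm{CP}$ is positive semidefinite and entrywise nonnegative. The converse holds for $d\le4$ (Maxfield and Minc, 1962).

### 2.3 Elementary Operations

The first operation is that of Cheng and Kim, applied to one pair of signals with no restriction on the others.

**Definition 2.** Let $x\le_{\rm MLR}y$ be two positive columns of a finite experiment, let $\ell<n$, and let $\epsilon\in(0,1)$. A **reverse signal replacement** replaces them by $x'=x-\epsilon x_{\le\ell}$ and $y'=y+\epsilon x_{\le\ell}$, provided that $x'\le_{\rm MLR}y'$.

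For a positive semidefinite $d\times d$ matrix $G$, let $N(G)$ be the experiment whose signal is normal with identity covariance and mean $m_i$ in state $\theta_i$, where $G_{\ell k}=(m_{\ell+1}-m_\ell)\cdot(m_{k+1}-m_k)$.

**Definition 3.** Suppose that one signal of a finite experiment, with positive column $x$, is followed by a conditionally independent observation of $N(G)$. A **Gaussian exchange** replaces this observation by $N(G')$, where $G-G'$ is copositive.

**Lemma 1.** *Let $\psi$ be continuous and positively homogeneous on the open orthant, with $|\psi(x)|\le C|x|$.*

*(a) $\psi$ is convex if and only if its curvature is positive semidefinite.*

*(b) No reverse signal replacement raises $I_\psi$ if and only if the curvature is entrywise nonnegative. For a generator, this is equivalent to Lehmann monotonicity at every prior.*

*(c) No Gaussian exchange raises $I_\psi$ if and only if the curvature is completely positive.*

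In (b) and (c), the change in $I_\psi$ is computed from the affected signals, so it does not involve boundary values of $\psi$.

## 3 Monotone Problems and Monotone Measures

### 3.1 The Scope of Lehmann's Theorem

Call a payoff vector *essential* if, at some full-support belief, it is strictly better than every other payoff vector in the problem. A *simple tie* is a belief $q\in\Delta^\circ$ at which exactly two essential vectors are optimal. For $w\in\mathbb R^n$, define $g(w,q)\in\mathbb R^d$ by
$$g_\ell(w,q)=\sum_{i>\ell}q_i\,(w_i-w\cdot q).$$

**Proposition 1.** *For a decision problem with value function $V$, the following are equivalent:*

*(a) the problem is monotone;*

*(b) at every simple tie $q$ between $u$ and $u'$, either $g(u'-u,q)\ge0$ or $g(u'-u,q)\le0$;*

*(c) $V$ is Lehmann monotone at every prior.*

*In this case $V$ has completely positive curvature. Moreover, $\succeq_M$ and $\succeq_L$ coincide on finite MLRP experiments.*

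Condition (b) says that, at a tie, the news $\theta>\theta_\ell$ favors the same action whatever the cutoff $\ell$.

### 3.2 Characterization by Complete Positivity

**Theorem 1.** *For a generator $\psi$, the following are equivalent:*

*(a) $I_\psi(P)\ge I_\psi(Q)$ whenever $P\succeq_MQ$;*

*(b) $\psi$ has completely positive curvature;*

*(c) $\psi$ is a uniform limit on $\Delta$ of value functions of monotone decision problems.*

*Consequently, for experiments with arbitrary signal spaces, $P\succeq_MQ$ if and only if $I_\psi(P)\ge I_\psi(Q)$ for every generator with completely positive curvature.*

The difficult implication is from (b) to (c). A convex function can be approximated by a maximum of tangent planes, but the resulting indifference surfaces face in uncontrolled directions, so the approximating problem need not be monotone.

We proceed in two steps. First, we approximate $\psi$ by a polynomial. Near each belief, this polynomial is exactly a sum of convex functions of scalar indices that rise with good news. Each term is approximated by a one-dimensional decision, and taking these decisions together gives a problem that is monotone near that belief.

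Second, we join the local problems two at a time. Suppose that two of them overlap in a strip where the probability of $\theta>\theta_k$ is close to $t$. We attach a small fair bet on that event, at price $t$, to every action of the upper problem. When the approximation errors are much smaller than the stake, the bet decides which of the two problems is used. Good news then moves the decision maker from the lower problem to the upper one and never back.

### 3.3 Five States and Six

By Lemma 1, Blackwell and Lehmann monotonicity together require the curvature to be positive semidefinite and entrywise nonnegative. Theorem 1 requires complete positivity.

**Proposition 2.** *(a) If $n\le5$, then $I_\psi$ respects $\succeq_M$ if and only if it is Blackwell monotone and $\psi$ is Lehmann monotone at every prior.*

*(b) If $n\ge6$, there are a convex generator $\psi$, smooth on the open orthant and Lehmann monotone at every prior, and finite experiments $P\succeq_MQ$ with $I_\psi(P)<I_\psi(Q)$.*

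The experiments in (b) approximate $N(t(H+2I))$ and $N(2tI)$ for small $t$, where $H$ is Horn's copositive matrix.

## 4 Generating Comparisons by Local Operations

For finite experiments and $\epsilon\in(0,1)$, let $P^{+\epsilon}$ reveal the state with probability $\epsilon$ and otherwise report the signal of $P$. Let $Q^{-\epsilon}$ replace the signal of $Q$ by a uniformly drawn signal with probability $\epsilon$.

**Theorem 2.** *For finite experiments $P$ and $Q$, consider the following statements:*

*(a) $P\succeq_MQ$;*

*(b) for every $\epsilon\in(0,1)$, finitely many garblings and Gaussian exchanges turn $P^{+\epsilon}$ into $Q^{-\epsilon}$;*

*(c) for every $\epsilon\in(0,1)$, finitely many garblings and reverse signal replacements turn $P^{+\epsilon}$ into $Q^{-\epsilon}$, through finite experiments.*

*For every $n$, (a) is equivalent to (b), and (c) implies (a). Statement (a) implies (c) for all $P$ and $Q$ if and only if $n\le5$.*

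*For arbitrary signal spaces, $P\succeq_MQ$ if and only if there are finite experiments $P_k\to P$ and $Q_k\to Q$ such that the operations in (b), or those in (c) when $n\le5$, turn $P_k$ into $Q_k$.*

The proof separates $Q$ from the experiments that can be reached from $P$. By Lemma 1, the separating function has completely positive curvature, and the construction behind Theorem 1 turns it into a monotone decision problem. Separation alone yields a transformation that borrows auxiliary signals and returns them at the end. The same auxiliary signals can be reused many times, so a small chance of seeing the state is enough to supply them.

**Remark 1.** The perturbation cannot be dropped from (c). Let
$$P=\begin{bmatrix}2/3&1/3\\1/2&1/2\\1/3&2/3\end{bmatrix},\qquad Q=\begin{bmatrix}1/3&2/3\\1/2&1/2\\1/3&2/3\end{bmatrix}.$$
Nonnegative curvature makes $\psi$ submodular in $(x_1,x_3)$, so $P\succeq_MQ$. The two experiments have the same sum of Hellinger affinities between adjacent states. Garblings never lower this sum, and every reverse signal replacement strictly raises it. An exact transformation could therefore use only garblings. But the columns of any garbling of $P$ are MLR-comparable, and those of $Q$ are not.

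## 5 Applications and Extensions

### 5.1 Gaussian Experiments

Observing a Brownian motion with drift $m_i$ until time $t$ is equivalent to $N(tG)$. For such signals, the comparison is the same for every class of problems between the Karlin–Rubin class and ours.

**Proposition 3.** *The following are equivalent:*

*(a) $G-G'$ is copositive;*

*(b) $N(tG)\succeq_MN(tG')$ for all $t>0$;*

*(c) for all $t>0$, $N(tG)$ is at least as valuable as $N(tG')$ in every Karlin–Rubin problem.*

Deciding copositivity of an integer matrix is coNP-complete (Murty and Kabadi, 1987), and every symmetric integer matrix is a difference $G-cI$ with $G$ positive semidefinite. Deciding (b) or (c) is therefore coNP-complete when the number of states is part of the input. The Blackwell analogue is the semidefinite order familiar from Hansen and Torgersen (1974).

### 5.2 First-Order Conditions

We now allow information measures $\mathcal I$ that are not separable. Write $(1-t)P\oplus tQ$ for the experiment that runs $Q$ with probability $t$, runs $P$ otherwise, and reports which was run. Generators $\psi_R$, one for each experiment $R$, are *local utilities* of $\mathcal I$ if, for all $P$ and $Q$, the function $t\mapsto\mathcal I((1-t)P\oplus tQ)$ is differentiable on $[0,1]$ with derivative $I_{\psi_R}(Q)-I_{\psi_R}(P)$ at $R=(1-t)P\oplus tQ$.

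**Proposition 4.** *(a) Let $n\le5$. Let $\mathcal I$ be defined on finite experiments and, for each number of signals, be continuous, and differentiable at positive experiments. Then $\mathcal I$ respects $\succeq_M$ if and only if it is invariant to relabeling and splitting signals and*
$$\sum_{i\le\ell}P_{ij}\left(\frac{\partial\mathcal I}{\partial P_{ik}}-\frac{\partial\mathcal I}{\partial P_{ij}}\right)\le0\tag{1}$$
*holds at every positive $P$ and for all $j\ne k$ in the following two cases:*

- *$\ell=n$;*
- *$\ell<n$, $P^j\le_{\rm MLR}P^k$, and $P_{\ell j}P_{\ell+1,k}>P_{\ell+1,j}P_{\ell k}$.*

*For $n\ge6$ these conditions are not sufficient.*

*(b) For any $n$, a measure on all experiments that has local utilities respects $\succeq_M$ if and only if every local utility has completely positive curvature.*

Part (b) combines Theorem 1 with the local-utility argument of Machina (1982) and Grant, Kajii, and Polak (1998). For many separable measures there is a simpler test.

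**Corollary 1.** *The measure $I_\psi$ respects $\succeq_M$ under every ordering of the states if and only if $\psi$ is submodular.*

This covers the entropy cost at any prior and the weighted $p$-norms. Cheng and Kim show that they are monotone on MLRP experiments, and the corollary extends this to all experiments.

### 5.3 Other Orders on Beliefs

Following Athey and Levin (2018), let $\mathcal R\subset\mathbb R^n$ be a closed convex cone of payoff increments. Assume that it has nonempty interior and that $\mathcal R\cap-\mathcal R$ consists of the constants. Write $q\le_{\mathcal R}q'$ if $r\cdot q\le r\cdot q'$ for all $r\in\mathcal R$. Define $\mathcal R$-monotone problems by using this order in Definition 1.

For example, the states may be a connected partially ordered set and $\mathcal R$ the increasing functions. The order is then first-order stochastic dominance, and supermodular problems with multidimensional states and actions are $\mathcal R$-monotone.

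**Proposition 5.** *A continuous function on $\Delta$ is a uniform limit of value functions of $\mathcal R$-monotone problems if and only if the Hessian of each of its mollifications, wherever defined, is a sum of quadratic forms $v\mapsto(r\cdot v)^2$ with $r\in\mathcal R$ on $\{v:\sum_iv_i=0\}$.*

At a fixed prior, the comparison of arbitrary experiments in these problems is thus a Hessian order, in the sense of Arlotto and Scarsini (2009), on distributions of posteriors.

## 6 Conclusion

For monotone decision problems and arbitrary experiments, completely positive curvature takes the place of convexity, and copositive Gaussian exchanges supplement garbling. With at most five states, the two elementary operations of the MLRP theory already generate every comparison, up to arbitrarily small perturbations.

Our results have limits. The state space is finite, and Theorem 2 does not bound the number of operations. For the narrower Karlin–Rubin, single-crossing and interval-dominance classes, our conditions are always sufficient. Beyond the MLRP, however, we prove them necessary for the Karlin–Rubin and interval-dominance classes only in the Gaussian setting of Proposition 3. A useful description of the orders that those narrower classes induce on all experiments remains open.

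# Appendix

## A Proofs for Section 2

For $f\in\mathbb R^n$, let $Df=(f_{\ell+1}-f_\ell)_{\ell\le d}$, so that $f=f_1\mathbf 1+\sum_\ell(Df)_\ell\mathbf 1_{>\ell}$. Homogeneity gives $\nabla^2\psi(x)x=0$, and hence
$$(x\circ f)^\top\nabla^2\psi(x)(x\circ f')=(Df)^\top K\psi(x)\,Df'.\tag{A.1}$$
A symmetric matrix $B$ with zero row sums satisfies $f^\top Bf=-\sum_{i<j}B_{ij}(f_j-f_i)^2$. Writing $\psi_{ij}$ for second partial derivatives and $b_{ij}\in\mathbb R^d$ for the indicator of $\{i,\dots,j-1\}$, we obtain
$$K\psi(x)=\sum_{i<j}\bigl(-x_ix_j\psi_{ij}(x)\bigr)\,b_{ij}b_{ij}^\top.\tag{A.2}$$
The same expansion applies to any quadratic form in $Df$. The $d(d+1)/2$ matrices $b_{ij}b_{ij}^\top$ therefore form a basis of the symmetric matrices. For negative entropy, $\psi_0(x)=\sum_ix_i\log(x_i/|x|)$, every coefficient in (A.2) is positive, so
$$K\psi_0(x)\in\operatorname{int}\mathrm{CP}.\tag{A.3}$$

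With $S_\ell=\sum_{i>\ell}x_i\partial_i$, we have $K_{\ell k}=S_\ell S_k-S_{\max(\ell,k)}$. This operator has constant coefficients in the variables $\log x_i$, where smoothing is a convolution. Thus $K$ commutes with smoothing. In particular, our curvature conditions are preserved under locally uniform limits, and for smooth $\psi$ they are the pointwise conditions on $K\psi$.

**Proof of Lemma 1.** Each property passes from $\psi$ to its smoothings, because the operations commute with statewise rescaling. It passes back as the support of $\varphi$ shrinks, by dominated convergence. We may therefore replace $\psi$ by a smoothing. All derivatives of $y\mapsto\psi(e^y)$ are then $O(|e^y|)$. Part (a) follows from (A.1).

*(b)* Suppose $K\psi\ge0$ entrywise. Let $x\le_{\rm MLR}y$ be positive, and let $z$ lie on the segment between them. Coordinatewise, $(y-x)/z$ and $y_{>\ell}/z$ are increasing, and $x_{\le\ell}/z$ is decreasing. Integrating (A.1) along the segment gives, for $0\le\ell\le n$,
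$$x_{\le\ell}\cdot(\nabla\psi(y)-\nabla\psi(x))\ \le\ 0\ \le\ y_{>\ell}\cdot(\nabla\psi(y)-\nabla\psi(x)).\tag{A.4}$$
A reverse signal replacement of size $t$ changes the ratio $\rho_i=y_i/x_i$ to $(\rho_i+t)/(1-t)$ for $i\le\ell$ and leaves the other ratios unchanged. If the pair is MLR-ordered at $t=\epsilon$, it is so for all $t\in[0,\epsilon]$. By (A.4), the sum of the two values of $\psi$ decreases in $t$.

Conversely, suppose that no replacement raises $I_\psi$. Let $y=x\circ e^{tf}$, with $f$ strictly increasing and $t>0$. Small replacements are then allowed, so the first inequality in (A.4) holds. Dividing by $t$ and letting $t\downarrow0$ gives $\sum_kK\psi(x)_{\ell k}(Df)_k\ge0$. Since $Df$ is an arbitrary positive vector, $K\psi(x)\ge0$.

Now let $\psi$ be a generator. Theorem 2 of Cheng and Kim (2026) states that a continuous and differentiable measure is Lehmann monotone if and only if it is invariant to splitting signals of MLRP experiments and has nonpositive derivatives along their lower- and upper-tail replacements between adjacent signals of positive MLRP experiments. For $I_\psi$, those inequalities are instances of (A.4). Nonnegative curvature is preserved by $\psi\mapsto\psi(\mu\circ\cdot)$, so it implies Lehmann monotonicity at every prior.

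For the converse, take a replacement $(x,y)\mapsto(x',y')$ and scale it so that $\mu=x+y$ is a belief. The two-signal MLRP experiments $[x/\mu,\ y/\mu]$ and $[x'/\mu,\ y'/\mu]$ are Lehmann ranked. Hence $\psi(x)+\psi(y)\ge\psi(x')+\psi(y')$.

*(c)* Take $m_1=0$ and $Y$ standard normal, and set $L^G_i=\exp(m_i\cdot Y-\|m_i\|^2/2)$. The column $x$ followed by $N(G)$ contributes $\Phi(x,G)=\mathbb E\,\psi(x\circ L^G)$ to $I_\psi$. The vector $\log L^G$ is normal, with covariance $\Gamma_{ij}=\sum_{\ell<i,\,k<j}G_{\ell k}$ and means $-\Gamma_{ii}/2$.

Along a segment $G_t$, the Gaussian interpolation formula gives
$$\frac{d}{dt}\Phi(x,G_t)=\frac12\,\mathbb E\sum_{i,j}\dot\Gamma_{ij}z_iz_j\psi_{ij}(z)=\frac12\,\mathbb E\,\langle\dot G_t,K\psi(z)\rangle,\qquad z=x\circ L^{G_t}.\tag{A.5}$$
So completely positive curvature implies $\Phi(x,G)\ge\Phi(x,G')$ when $G-G'$ is copositive.

Conversely, write any copositive matrix as $G-G'$ with $G$ and $G'$ positive semidefinite. Differentiating $\Phi(x,tG)\ge\Phi(x,tG')$ at $t=0$ gives $\langle G-G',K\psi(x)\rangle\ge0$. By duality, $K\psi(x)\in\mathrm{CP}$. ∎

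**Lemma A.1.** *Every experiment $P$ is the limit of finite experiments $\overline P_k\succeq_BP$ and of finite experiments $\underline P_k\preceq_BP$.*

*Proof.* Triangulate $\Delta$ with mesh at most $1/k$, and assign each belief to one cell containing it. Pooling the posteriors in each cell gives $\underline P_k$. Splitting each posterior among the vertices of its cell with barycentric weights gives $\overline P_k$, which dominates $P$ by Blackwell's theorem. Both constructions move each posterior by at most $1/k$. ∎

## B Proofs for Section 3

If $q\le_{\rm MLR}q'$ in $\Delta^\circ$ and $s$ lies on the segment between them, then $f=(q'-q)/s$ is increasing, and
$$w\cdot(q'-q)=\sum_\ell(Df)_\ell\,g_\ell(w,s).\tag{B.1}$$

### B.1 Proof of Proposition 1

The function $V$ is the maximum of the essential vectors. Three of them cannot be collinear, so the beliefs at which three are optimal lie in finitely many affine subspaces of codimension two.

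At a simple tie $q$ between $u$ and $u'$, put $w=u'-u$ and $g=g(w,q)$, and define $x(z)=q\circ\exp(\sum_\ell z_\ell\mathbf 1_{>\ell})$ for $z\in\mathbb R^d$. The map $x(z)$ is MLR-increasing, and $w\cdot x(z)=g\cdot z+O(\|z\|^2)$. Near $q$, every optimal action has payoff vector $u'$ where $w\cdot x>0$, and $u$ where $w\cdot x<0$.

*(a)⇒(b).* Suppose $g$ has entries of both signs. Choose $\alpha,\beta\ge0$ with $g\cdot\alpha=1$ and $g\cdot\beta=-1$. Start at $z=t\alpha$ and add $2t\beta$ and $2t\alpha$ alternately, for $|A|$ steps. For small $t$, the sign of $w\cdot x(z)$ alternates along this increasing sequence. An increasing selection would then take $|A|+1$ distinct values, which is impossible.

*(b)⇒(a).* Order the essential vectors by $v\prec v'$ if the first nonzero coordinate of $v'-v$ is negative. Let $\sigma(q)$ be the greatest essential vector optimal at $q$, represented by one action. Place the remaining actions anywhere in the order.

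Fix $q\le_{\rm MLR}q'$. Arbitrarily near $(q,q')$ there are pairs $(r,r')$ such that $\sigma(q)$ is the only optimal vector at $r$ and $r'/r$ is strictly increasing. These conditions are open. We may therefore also assume that neither endpoint is a tie and that the segment from $r$ to $r'$ meets only simple ties. If $r'$ is close enough to $q'$, the vector optimal at $r'$ is optimal at $q'$.

Suppose the optimal vector changes from $v$ to $v'$ at a point $s$ of the segment. Then $w=v'-v$ satisfies $w\cdot s=0$ and $w\cdot(r'-r)>0$. By (B.1) and (b), $g(w,s)\ge0$. Thus $w\cdot s_{\le\ell}\le0$ for all $\ell$, which gives $v\prec v'$. Hence $\sigma(q)\preceq\sigma(r')\preceq\sigma(q')$.

*(b)⇒(c).* The distributional Hessian of $V$ on the open orthant is a sum over pairs of essential vectors. Each term is $ww^\top/\|w\|$ times surface measure on the cone of simple ties between that pair. The corresponding term of $KV$ has density $gg^\top/\|w\|$, where $g_\ell=w\cdot x_{>\ell}$. By (b), $gg^\top\in\mathrm{CP}$. So $V$ has completely positive curvature, and Lemma 1(b) gives (c).

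*(c)⇒(b).* Suppose $g_k>0>g_\ell$ at a simple tie. Choose a strictly positive $z$ with $g\cdot z>0$, and let $x=x(-tz)$ and $y=x(tz)$ for small $t>0$. Then $y/x$ is strictly increasing, $u$ is strictly optimal at $x$, $u'$ is strictly optimal at $y$, and $w\cdot x_{\le\ell}>0$. A small reverse signal replacement at $\ell$ raises $V(x)+V(y)$ by $\epsilon\,w\cdot x_{\le\ell}>0$. This contradicts Lemma 1(b).

Finally, (a)⇒(c) shows that $\succeq_L$ implies $\succeq_M$. Conversely, the two-action problems with payoff difference $\beta e_{i+1}-\alpha e_i$, where $\alpha,\beta>0$, are monotone. Dominance in all of them is Blackwell dominance on every adjacent pair of states. ∎

### B.2 Constructing Monotone Problems

Let $T_\delta$ be the $n\times n$ matrix with entries $\delta^{|i-j|}$, where $0<\delta<1$.

**Proposition B.1.** *Let $\psi$ be continuous and positively homogeneous on the open orthant, with completely positive curvature. Then $x\mapsto\psi(T_\delta x)$ is a uniform limit on $\Delta$ of value functions of monotone problems.*

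Fix an open convex set $\Omega\subset\Delta^\circ$, with compact closure in $\Delta^\circ$, that contains $T_\delta q/|T_\delta q|$ for all $q\in\Delta$. We identify a function $h$ on $\Delta^\circ$ with its homogeneous extension. Then $\nabla h(q)\in\mathbb R^n$ is the payoff vector of the tangent plane at $q$. Moreover, $Kh(q)$ is the Hessian of $h$ in the basis $v_\ell=q_{>\ell}-|q_{>\ell}|\,q$ of the tangent space of the simplex. Note that $w\cdot v_\ell=g_\ell(w,q)$.

Call $w$ *ascending at $q$* if every entry of $g(w,q)$ is positive. This is an open condition on $(w,q)$. By (B.1), if $w$ is ascending throughout a convex set, then $q\mapsto w\cdot q$ is MLR-increasing on that set.

Call $h$ *approximable* on an open convex set $O$ if, for every $\eta>0$, there are a decision problem with totally ordered actions and an MLR-increasing optimal selection $\sigma$ on $O$ such that
$$\|u_{\sigma(q)}-\nabla h(q)\|_\infty\le\eta\quad\text{for all }q\in O.$$
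The value function of this problem is then within $\eta$ of $h$ on $O$. Approximability passes to open convex subsets.

**Lemma B.1.** *If $h$ is a polynomial on $\Delta$ and $Kh(q^0)\in\operatorname{int}\mathrm{CP}$ at some $q^0\in\Delta^\circ$, then $h$ is approximable on a neighborhood of $q^0$.*

*Proof.* Put $y=q-q^0$. For each $r$, the powers $(w\cdot y)^r$ with $w$ ascending at $q^0$ span the homogeneous polynomials of degree $r$ in $y$. Indeed, a linear functional that annihilates them defines a polynomial in $w$ that vanishes on an open set. It therefore annihilates all $r$-th powers of linear forms, and these span by polarization.

The terms of $h$ of degree at least three can thus be written as $\sum_{j\le J}\pi_j(w_j\cdot y)$, where each $w_j$ is ascending at $q^0$ and each $\pi_j(t)=O(t^3)$ is a polynomial. Let $g^j=g(w_j,q^0)$. For small $c>0$, the matrix
$$Kh(q^0)-c\sum_{j\le J}g^j(g^j)^\top$$
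is still in $\operatorname{int}\mathrm{CP}$. The sums of matrices $gg^\top$ with $g$ strictly positive form a dense convex subset of $\mathrm{CP}$, so they contain its interior. Hence this matrix is a finite sum $\sum_{j>J}g^j(g^j)^\top$ with each $g^j$ strictly positive.

For $j>J$, choose $w_j$ with $g(w_j,q^0)=g^j$. Set $p_j(t)=ct^2/2+\pi_j(t)$ for $j\le J$ and $p_j(t)=t^2/2$ for $j>J$. Then
$$h(q)=\text{(an affine function)}+\sum_jp_j(w_j\cdot y).$$
On a small convex neighborhood $O$ of $q^0$, every $w_j$ is ascending and every $p_j''$ is positive on the relevant interval.

Replace each $p_j$ by the maximum of its tangent lines at the points of a fine grid. An action chooses one line for each $j$, and its payoff is the sum of these lines and the affine term. For each $j$, select the steepest optimal line. This choice increases with $w_j\cdot q$, and hence with $q$ in the MLR order. Ordering the actions lexicographically makes the selection increasing. Each selected line is tangent at a grid point adjacent to $w_j\cdot y$, so the selected payoff vector converges uniformly to $\nabla h$ as the grids are refined. ∎

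Write $F_k(q)=|q_{>k}|$ for $k\le d$. These are affine coordinates on $\Delta$.

**Lemma B.2.** *Let $O\subset\Omega$ be open and convex, let $t\in[0,1]$, and let $r>0$. If $h$ is approximable on both $O^-=O\cap\{F_k<t+r\}$ and $O^+=O\cap\{F_k>t-r\}$, then it is approximable on $O$.*

*Proof.* Let $w=\mathbf 1_{>k}-t\mathbf 1$, so that $w\cdot q=F_k(q)-t$. Since
$$g_\ell(w,q)=|q_{\le\min(\ell,k)}|\;|q_{>\max(\ell,k)}|,$$
the entries of $g(w,q)$ are bounded away from zero on $\Omega$. Fix $\kappa>0$. Choose $\eta<\min(\kappa,\kappa r/4)$ so small that $\kappa w+e$ is ascending throughout $\Omega$ whenever $\|e\|_\infty\le2\eta$.

Take problems that approximate $h$ within $\eta$ on $O^-$ and on $O^+$, with selections $\sigma^-$ and $\sigma^+$. Add $\kappa w$ to every payoff vector of the second problem, which leaves its optimal actions unchanged. Let $W^-$ and $W^+$ be the resulting value functions. On the strip $S=O^-\cap O^+$, the difference $B=W^+-W^-$ is within $2\eta$ of $\kappa(F_k-t)$. Hence $B>0$ where $F_k\ge t+r/2$, and $B<0$ where $F_k\le t-r/2$. Let
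$$U=\{q\in O:F_k(q)\ge t+r\}\cup\{q\in S:B(q)\ge0\}.$$
Define $(W,\sigma)=(W^+,\sigma^+)$ on $U$ and $(W,\sigma)=(W^-,\sigma^-)$ on $O\setminus U$. Keep only the actions that $\sigma$ selects somewhere, and rank all actions of the first problem below all actions of the second.

*The selection is optimal.* The function $W$ equals $W^-$ on $O\cap\{F_k<t-r/2\}$, equals $\max(W^-,W^+)$ on $S$, and equals $W^+$ on $O\cap\{F_k>t+r/2\}$. These open sets cover $O$, so $W$ is locally convex and hence convex. The payoff of $\sigma(q)$ equals $W$ at $q$ and lies weakly below $W$ near $q$. By convexity, it lies weakly below $W$ on all of $O$. Thus, on $O$, the function $W$ is the value function of the combined problem, and $\sigma$ is optimal.

*The selection is increasing.* It suffices to rule out $q\le_{\rm MLR}q'$ with $q\in U$ and $q'\notin U$. In that case
$$t-r/2<F_k(q)\le F_k(q')<t+r/2,$$
so the segment from $q$ to $q'$ lies in $S$. The function $B$ is continuous and piecewise affine on the segment. At all but finitely many points $s$, its slope is the difference of the two selected payoff vectors at $s$, applied to $q'-q$. That difference is $\kappa w+e$ with $\|e\|_\infty\le2\eta$, so it is ascending. By (B.1), $B(q')\ge B(q)\ge0$, which contradicts $q'\notin U$.

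The selected payoff vectors are within $\eta+\kappa\le2\kappa$ of $\nabla h$, and $\kappa$ is arbitrary. ∎

**Proof of Proposition B.1.** By (A.3), the function $\psi_\varphi+\eta\psi_0$ has curvature in $\operatorname{int}\mathrm{CP}$ for every $\eta>0$. Approximating it in $C^2$ on $\overline\Omega$ gives polynomials $h$, arbitrarily close to $\psi$ on $\overline\Omega$, with $Kh\in\operatorname{int}\mathrm{CP}$ throughout $\overline\Omega$. Fix such an $h$.

By Lemma B.1 and compactness, there is $\rho>0$ such that $h$ is approximable on $\Omega\cap X$ for every open box $X$ in the coordinates $F$ whose sides have length at most $\rho$. The same then holds for every open box $X\subset(0,1)^d$. To see this, suppose a side is longer than $\rho$, and apply Lemma B.2 at its midpoint with $r=\rho/4$. In each of the two pieces that side is shorter by at least $\rho/4$, so the process terminates. Taking $X=(0,1)^d$ shows that $h$ is approximable on $\Omega$.

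Let $(u_a)$ be an approximating problem, with selection $\sigma$ and value function $W$. The problem with payoffs $T_\delta^\top u_a$ has value function $W(T_\delta x)$ and optimal selection $q\mapsto\sigma(T_\delta q/|T_\delta q|)$. All $2\times2$ minors of $T_\delta$ are nonnegative, so $T_\delta$ preserves $\le_{\rm MLR}$ by the Cauchy–Binet formula. The new problem is therefore monotone on all of $\Delta^\circ$. On $\Delta$, its value function differs from $\psi(T_\delta\,\cdot)$ by at most $n\sup_\Omega|W-\psi|$. ∎

### B.3 Proofs of Theorem 1 and Proposition 2

**Proof of Theorem 1.** The implication (c)⇒(a) is immediate. By Proposition 1 and Lemma 1(c), every Gaussian exchange leads downward in $\succeq_M$. Under (a), no such exchange raises $I_\psi$, and Lemma 1(c) gives (b). Under (b), Proposition B.1 applies. Since $\psi(T_\delta\,\cdot)\to\psi$ uniformly on $\Delta$ as $\delta\downarrow0$, we obtain (c). The last assertion follows because the value functions of monotone problems themselves satisfy (b). ∎

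**Proof of Proposition 2.** Part (a) follows from Theorem 1, Lemma 1, and the theorem of Maxfield and Minc.

For (b), let $C$ be the adjacency matrix of the five-cycle. Set
$$H=\mathbf 1\mathbf 1^\top-2C,\qquad Z=5I+3C,$$
and pad both with zeros to size $d$. The matrix $H$ is Horn's copositive matrix. Its smallest eigenvalue is $-4\cos(2\pi/5)>-2$, so $H+2I$ is positive semidefinite. The matrix $Z$ is nonnegative, and it is positive semidefinite because $5+6\cos(4\pi/5)>0$. Finally, $\langle H,Z\rangle=25-30<0$.

Let $q^0$ be the uniform belief and $y=q-q^0$. Let $b(y)$ be the quadratic form with curvature $Z$ at $q^0$. Take a smooth $\chi:\mathbb R\to[0,1]$ that equals one on $(-\infty,-2]$ and zero on $[-1,\infty)$, and put
$$\chi_L(y)=\chi\bigl(L^{-1}\log\|y\|\bigr),\qquad \chi_L(0)=1.$$
This cutoff is supported in $\|y\|\le e^{-L}$. Its first and second derivatives are $O(1/(L\|y\|))$ and $O(1/(L\|y\|^2))$. Hence $K(\chi_Lb)=\chi_LZ+O(1/L)$ uniformly as $L\to\infty$.

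Choose $\eta>0$ with $\langle H,Z+\eta K\psi_0(q^0)\rangle<0$. By (A.3), for large $L$ the term $\eta K\psi_0$ absorbs the $O(1/L)$ error on the support of $\chi_L$. The homogeneous extension of $\chi_Lb+\eta\psi_0$ then has positive semidefinite and nonnegative curvature everywhere. Let $\psi$ be a smoothing of it, fine enough that $\langle H,K\psi(\mathbf 1)\rangle<0$. By Lemma 1, $\psi$ is convex and Lehmann monotone at every prior.

By (A.5),
$$I_\psi\bigl(N(t(H+2I))\bigr)-I_\psi\bigl(N(2tI)\bigr)=\tfrac t2\langle H,K\psi(\mathbf 1)\rangle+o(t),$$
which is negative for small $t$. Yet $N(t(H+2I))\succeq_MN(2tI)$, since $H$ is copositive. Using Lemma A.1, approximate the first experiment from above by a finite $P$ and the second from below by a finite $Q$. Then $P\succeq_MQ$, and $I_\psi(P)<I_\psi(Q)$ once the approximations are close enough. ∎

## C Proofs for Section 4

**Proof of Theorem 2.** By Proposition 1 and Lemma 1, none of the operations raises $I_V$ for a monotone problem. Letting $\epsilon\downarrow0$ shows that (b) and (c) each imply (a). For $n\ge6$, the measure in Proposition 2(b) is raised by neither garblings nor reverse signal replacements. The pair in that proposition therefore satisfies (a) but not (c).

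Now assume (a). Fix the operations in (b), or those in (c) if $n\le5$. Suppose first that $Q$ is positive.

A *fragment* is a finite list of columns in $\mathbb R^n_+$, with no restriction on the row sums. Identify a column $x$ with the measure that puts mass $|x|$ on $x/|x|\in\Delta$, and a fragment with the sum of these measures. Lists with the same measure are garblings of each other. Write $R\to R'$ if finitely many of the operations turn $R$ into $R'$. This relation is reflexive and transitive and preserves row sums. Moreover, $R\to R'$ implies $cR+R''\to cR'+R''$ for every $c\ge0$ and every fragment $R''$.

*Step 1: separation.* Let $\mathcal V$ be the space of finitely supported signed measures $\nu$ on $\Delta$ with $\int q\,d\nu=0$. The set $\mathcal K=\{R-R':R\to R'\}$ is a convex cone in $\mathcal V$. Let $E$ be the fully revealing experiment, let $E_0$ be the uninformative one, and put $\omega=E-E_0\in\mathcal K$. Define
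$$\pi(\nu)=\inf\{c\in\mathbb R:c\omega-\nu\in\mathcal K\}.$$

This function is finite. Adding a common column to the positive and negative parts of $\nu$ shows that $\nu=c(R-R')$ for experiments $R,R'$ and some $c>0$. Then
$$c\omega-\nu=c(E-R)+c(R'-E_0)\in\mathcal K,$$
so $\pi(\nu)<\infty$. The monotone value function $(x_n-x_1)_+$ has integral one against $\omega$ and nonnegative integral against every element of $\mathcal K$, so $\pi(\nu)>-\infty$.

Since $\pi$ is sublinear, the Hahn–Banach theorem gives a linear functional $\Lambda\le\pi$ with $\Lambda(Q-P)=\pi(Q-P)$. It is nonnegative on $\mathcal K$. Extend it linearly to all finitely supported signed measures, and let $\psi(x)$ be its value on the column $x$. Then $\psi$ is positively homogeneous, and $I_\psi(R)\ge I_\psi(R')$ whenever $R\to R'$.

*Step 2: $\pi(Q-P)\le0$.* Merging two columns is a garbling, so $\psi$ is sublinear. It is therefore bounded on $\Delta$ and continuous on the open orthant, although it may be discontinuous at the boundary.

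We claim that $\psi$ has completely positive curvature. For the operations in (c), this follows from Lemma 1(a) and (b), since $d\le4$. For those in (b), consider a Gaussian exchange. Apply the construction in Lemma A.1 to the affected signals, from above before the exchange and from below after it. This gives fragments $R_k\to R_k'$, so $I_\psi(R_k)\ge I_\psi(R'_k)$. Their limits are concentrated on $\Delta^\circ$, where the bounded function $\psi$ is continuous. The exchange therefore does not raise $I_\psi$, and Lemma 1(c) proves the claim.

By Proposition B.1 and (a),
$$\sum_j\psi(T_\delta P^j)\ge\sum_k\psi(T_\delta Q^k).$$
As $\delta\downarrow0$, the right side tends to $I_\psi(Q)$, because $Q$ is positive. Since $T_\delta-I$ is nonnegative, sublinearity gives
$$\psi(T_\delta x)\le\psi(x)+\psi((T_\delta-I)x)=\psi(x)+o(1).$$
Hence $I_\psi(P)\ge I_\psi(Q)$, that is, $\pi(Q-P)\le0$.

*Step 3: supplying the auxiliary signals.* Fix $c>0$. By Step 2, there are fragments $R\to R'$ with $c\omega+P-Q=R-R'$. Put $X=P+cE$ and $Y=Q+cE_0$. Then
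$$X+R\to X+R'=Y+R.$$
Scale this transformation by $1/N$ and apply it $N$ times, reusing the fragment $R/N$ each time. This gives $X+R/N\to Y+R/N$.

For large $N$, the row sums of $R/N$ are at most $c$. Then $cE$ can be garbled into $R/N$ together with one further column, and these can afterwards be merged into $cE_0$. Therefore $P+2cE\to Q+2cE_0$. After rescaling, for every $\eta\in(0,1)$,
$$P^{+\eta}\to(1-\eta)Q+\eta E_0\to Q^{-\eta}.$$

For a general finite $Q$, choose $\eta$ with $(1-\eta)^2=1-\epsilon$. Apply the result to the positive experiment $Q^{-\eta}$, which $P$ also dominates. This gives
$$P^{+\epsilon}\to P^{+\eta}\to(Q^{-\eta})^{-\eta}=Q^{-\epsilon}.$$

Finally, let the signal spaces be arbitrary. If $P\succeq_MQ$, then $\overline P_k\succeq_M\underline Q_k$. Take $P_k=(\overline P_k)^{+1/k}$ and $Q_k=(\underline Q_k)^{-1/k}$ for $k\ge2$. The converse holds because each $I_V$ is continuous. ∎

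## D Proofs for Section 5

**Proof of Proposition 3.** Lemma 1(c) and Proposition 1 give (a)⇒(b). The implication (b)⇒(c) holds because Karlin–Rubin problems are monotone.

Suppose (a) fails. Choose a strictly positive $g$ with $g^\top Gg<g^\top G'g$. For each $\ell\le d$, choose $s_\ell$ close to $g_\ell(e_{\ell+1}-e_\ell)$, negative in the states $i\le\ell$ and positive in the others. By small adjustments, arrange that the payoff vectors $u_0=0$ and $u_a=s_1+\dots+s_a$ satisfy $u_d\cdot\mathbf 1=0$ and $u_a\cdot\mathbf 1<0$ for $0<a<d$. This is a Karlin–Rubin problem in which action $i-1$ is ideal in state $\theta_i$.

The vector $\tilde g$ with $\tilde g_\ell=u_d\cdot\mathbf 1_{>\ell}$ is close to $g$, so it satisfies the same strict inequality. The value function $V$ is Lipschitz and equals $(u_d\cdot x)_+$ near $x=\mathbf 1$. Also, $(L^{tG}-\mathbf 1)/\sqrt t$ converges in $L^2$ to $\xi=(m_i\cdot Y)_i$, and $u_d\cdot\xi$ is centered normal with variance $\tilde g^\top G\tilde g$. Therefore
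$$I_V(N(tG))=\sqrt{t\,\tilde g^\top G\tilde g/2\pi}+o(\sqrt t).$$
The same formula holds for $G'$, so (c) fails for small $t$. ∎

**Proof of Proposition 4.** *(a)* Necessity follows by differentiating along garblings and small reverse signal replacements.

For sufficiency, Theorem 1 of Cheng and Kim (2026) states that, under these regularity assumptions, the two invariances and (1) with $\ell=n$ are equivalent to Blackwell monotonicity. Consider next a reverse signal replacement of size $\epsilon$ in a positive experiment. At each intermediate size $t<\epsilon$, the pair is MLR-ordered with a strict inequality at the cutoff. Integrating (1) shows that $\mathcal I$ does not rise.

If other columns have zero entries, multiply the experiment by $1-\eta$, spread the remaining probability evenly over those other columns, and let $\eta\downarrow0$. Thus no operation in Theorem 2(c) raises $\mathcal I$. If $P\succeq_MQ$, we obtain $\mathcal I(P^{+\epsilon})\ge\mathcal I(Q^{-\epsilon})$. Continuity and split invariance then give $\mathcal I(P)\ge\mathcal I(Q)$. For $n\ge6$, Proposition 2(b) supplies a counterexample.

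*(b)* Suppose all local utilities have completely positive curvature and $P\succeq_MQ$. By Theorem 1, the derivative of $\mathcal I((1-t)P\oplus tQ)$ is nonpositive, so $\mathcal I(P)\ge\mathcal I(Q)$.

Conversely, $P\succeq_MQ$ implies $(1-t)R\oplus tP\succeq_M(1-t)R\oplus tQ$. If $\mathcal I$ respects $\succeq_M$, differentiating at $t=0$ gives $I_{\psi_R}(P)\ge I_{\psi_R}(Q)$. Theorem 1 now applies to $\psi_R$. ∎

**Proof of Corollary 1.** Submodularity is preserved by smoothing and by limits, so assume that $\psi$ is smooth. If $\psi_{ij}\le0$ for all $i\ne j$, then (A.2) is completely positive under every ordering. Conversely, order the states with $i$ first and $j$ last. Then $K\psi(x)_{1d}=-x_ix_j\psi_{ij}(x)$, which must be nonnegative. ∎

**Proof of Proposition 5.** Let $\mathcal C$ be the cone of sums of forms $(r\cdot v)^2$ with $r\in\mathcal R$. It is closed and has nonempty interior.

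For necessity, suppose the payoff difference $w$ at a simple tie lies in neither $\mathcal R$ nor $-\mathcal R$. By separation, there are $\le_{\mathcal R}$-increasing directions $\alpha$ and $\beta$ with $w\cdot\alpha=1$ and $w\cdot\beta=-1$. The alternating sequence in the proof of Proposition 1, now formed by adding these directions to the belief, contradicts monotonicity. The distributional Hessian of the value function therefore takes values in $\mathcal C$. This property passes to uniform limits.

For sufficiency, repeat Section B.2 with three substitutions:

- Call $w$ ascending if it lies in the interior of $\mathcal R$.
- Replace the vectors $\mathbf 1_{>k}$ by $d$ ascending vectors that form a basis together with $\mathbf 1$, normalized to have entries in $[0,1]$.
- Replace $T_\delta$ by the order-preserving map $q\mapsto(1-\delta)q+\delta\mathbf 1/n$.

Mollifying, adding a small quadratic with Hessian in $\operatorname{int}\mathcal C$, and approximating in $C^2$ gives the required polynomial. Lemmas B.1 and B.2 use only four facts about the order:

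- Ascending vectors form an open cone.
- They define increasing functions of the belief.
- Their squares generate a cone that contains $\operatorname{int}\mathcal C$.
- The coordinate vectors are ascending.

All four hold here, so the lemmas and the covering argument apply unchanged. ∎
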